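# Coarse correlated equilibrium implementation: Which social optima can regret minimizers reach?

Claude

*Autonomous unpublished manuscript*

**Abstract.** With lotteries and transfers, Maskin monotonicity characterizes the social choice functions that a finite mechanism can implement in Nash or in correlated equilibrium. Agents who minimize ordinary (external) regret, however, are only guaranteed to approach the larger set of coarse correlated equilibria. We show that the characterization fails for such agents, however many of them there are. A counterexample is the rule that keeps a status quo unless somebody ranks it last. The obstacle is a lack of convexity. With six or more agents, we construct a direct mechanism that succeeds as soon as a convexity condition holds for a single agent. In that case a unanimous-consent rule is implementable on all finite domains exactly when some agent's acceptance set is convex, and Maskin monotonicity is sufficient throughout a linear space of valuations exactly when the space has dimension at most one. With two or more agents, every social choice function can be implemented virtually. None of the mechanisms uses integer or modulo games.

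## 1 Introduction

Maskin (1999) identified monotonicity as the key condition for Nash implementation. When the designer can use lotteries and transfers, it is also sufficient for mixed Nash implementation by a finite mechanism (Chen, Kunimoto, Sun and Xiong, 2022). Banerjee, Chen and Sun (2025) extend this result to correlated equilibrium. Their aim is a mechanism that works when agents follow simple learning rules.

There is a gap between that aim and that solution concept. Convergence to correlated equilibrium requires agents to control their *conditional* regrets. Many standard rules control only *external* regret, the gain from having sent one fixed message in every period. These include multiplicative weights and the version of regret matching that Banerjee, Chen and Sun simulate. External regret guarantees only convergence to the set of *coarse* correlated equilibria. A designer who knows only that her agents minimize external regret must therefore get the right outcome at all of these equilibria.

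This paper settles whether Maskin monotonicity is enough for that task, and identifies what goes wrong.

1. **Monotonicity is insufficient for every number of agents** (Theorem 1). Consider a rule that keeps a status quo exactly when everyone accepts it. If no agent's set of accepting valuations is convex, there is a finite product domain on which no finite mechanism implements the rule.
2. **Convexity for one agent is enough** (Theorem 2). With six or more agents, a direct mechanism implements every function satisfying a condition that we call sectional monotonicity. It strengthens Maskin's condition along the types of one agent only.
3. **The two results meet** (Theorem 3). They characterize the implementable consent rules. They also show that the line between sufficiency and insufficiency of Maskin monotonicity is the line between one-dimensional and multidimensional valuations.
4. **Virtual implementation is always possible**, even with two agents (Theorem 4).

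Both main proofs treat the true state as one more report and permute it with the actual reports. Suitably weighted sums over these permutations cancel all transfers, which yields the impossibility. Conversely, transfers can average incentives over the permutations, which yields the mechanism.

## 2 Mechanisms and Proofs

### 2.1 Environment

There are $I\ge2$ agents, a finite set $A$ of alternatives, and a finite set $\Theta$ of states. An outcome is a pair $(x,t)\in\Delta(A)\times\mathbb R^I$. At state $\theta$ it gives agent $i$ the utility $v_i^\theta\cdot x+t_i$.

The valuation $v_i^\theta\in\mathbb R^A$ is agent $i$'s *type*. Valuations are normalized to vanish at one fixed alternative, so distinct types never differ by a constant. Distinct states have distinct type profiles. Inequalities between vectors are coordinatewise. A social choice function (SCF) $f$ assigns an outcome to each state.

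### 2.2 Implementation

A mechanism consists of finite message sets $M_i$, a lottery $g(m)$ and transfers $\tau(m)$ for each message profile $m$. Any transfers prescribed by $f$ are included in $\tau$. The mechanism is *direct* if $M_i=\Theta$ for all $i$. Write $U_i^\theta(m)=v_i^\theta\cdot g(m)+\tau_i(m)$.

A distribution $\sigma$ over message profiles is a *coarse correlated equilibrium* (CCE) at $\theta$ if
$$\sum_m\sigma(m)\big[U_i^\theta(m_i',m_{-i})-U_i^\theta(m)\big]\le0\qquad\text{for all }i\text{ and all }m_i'\in M_i .$$

**Definition 1.** An SCF $f$ is *CCE-implementable* if there is a mechanism such that, at every state $\theta$, every profile in the support of every CCE has outcome $f(\theta)$.

This notion obeys a revelation principle. For a direct mechanism and weights $\lambda_i^\theta\ge0$, let
$$\Phi_\theta(m)=\sum_i\lambda_i^\theta\big[U_i^\theta(\theta,m_{-i})-U_i^\theta(m)\big].$$

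**Lemma 1.** *An SCF $f$ is CCE-implementable if and only if some direct mechanism and some weights satisfy, for all $\theta$ and $m$,*
$$\Phi_\theta(m)\ge0,\quad\text{with equality only if the outcome at }m\text{ is }f(\theta).\tag{1}$$

*Proof.* Every CCE at $\theta$ gives $\Phi_\theta$ a nonpositive expectation, so (1) is sufficient.

Conversely, fix an implementing mechanism and a state $\theta$. By Farkas' lemma there are multipliers $\nu_i^\theta(m_i')\ge0$ such that, for all $m$,
$$\sum_i\sum_{m_i'}\nu_i^\theta(m_i')\big[U_i^\theta(m_i',m_{-i})-U_i^\theta(m)\big]\ge\mathbf 1\{\text{the outcome at }m\text{ is not }f(\theta)\}.$$
Write $\nu_i^\theta=\lambda_i^\theta\mu_i^\theta$ with $\mu_i^\theta\in\Delta(M_i)$. Define a direct mechanism that, on reports $(s_1,\dots,s_I)$, draws messages independently from the $\mu_i^{s_i}$ and selects the expected outcome. Taking expectations in the inequality gives (1). ∎

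### 2.3 Maskin Monotonicity

Let $S$ be a set of states at which $f$ selects the same lottery $\ell$. Agent $i$ *can challenge $S$ at state $r$* if some lottery $x$ satisfies
$$(v_i^r-v_i^s)\cdot(x-\ell)>0\qquad\text{for all }s\in S.$$
By quasilinearity, this says that $x$ can be priced so that type $v_i^r$ strictly prefers it to $\ell$ and no type in $S$ does. Agent $i$ cannot challenge a single state $s$ at $r$ exactly when $\ell$ maximizes $v_i^r-v_i^s$ over $\Delta(A)$.

**Definition 2.** An SCF $f$ is *Maskin monotonic* if, whenever $f(s)\ne f(r)$, some agent can challenge $s$ at $r$.

This condition is necessary for CCE implementation. If nobody can challenge $s$ at $r$, a mixed Nash equilibrium of an implementing mechanism at $s$ remains an equilibrium at $r$.

### 2.4 An Impossibility Theorem

Let $D$ be a linear space of valuations. Call $a\in A$ a *status quo* if, with valuations normalized by $v(a)=0$, there is $e\in D$ such that every $v\in D$ satisfies $Le\le v$ for all large $L$.

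If $D$ contains all valuations, every alternative qualifies. In general some alternative does: choose $e\in D$ that separates every two alternatives separated by a member of $D$, and let $a$ maximize $e$. We also write $a$ for the outcome that selects $a$ with zero transfers.

An *acceptance set* is a nonempty closed set $\mathcal A_i\subseteq D$ such that $v\in\mathcal A_i$, $v'\in D$ and $v'\le v$ imply $v'\in\mathcal A_i$. The *consent rule* selects $a$ if $v_i^\theta\in\mathcal A_i$ for every $i$. Otherwise it selects the uniform lottery with zero transfers.

Consent rules are Maskin monotonic on every domain. An agent who accepts at $s$ and rejects at $r$ has $v_i^r\not\le v_i^s$, so he can challenge the choice of $a$ at $s$. The uniform lottery can be challenged by any agent whose type has changed.

**Theorem 1.** *Let $I\ge2$, and suppose that none of the acceptance sets $\mathcal A_1,\dots,\mathcal A_I$ is convex. There is a finite product domain $\Theta\subset D^I$ on which the consent rule is not CCE-implementable. The same holds for every SCF on $\Theta$ that selects $a$ exactly when all agents accept.*

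For example, let $A=\{a,a',a''\}$ and $\mathcal A_i=\{v:\min(v(a'),v(a''))\le0\}$. The consent rule then keeps $a$ unless somebody ranks it strictly last.

### 2.5 Proof of Theorem 1

The proof has three steps.

1. We derive an identity from which all transfers have disappeared.
2. We use it to show that the mechanism must select $a$ at many non-unanimous profiles.
3. We show that these profiles prevent a rejecting type of a lowest-weight agent from being detected.

We first construct the domain. A closed non-convex set is not midpoint convex. So we can choose $b_i,c_i\in\mathcal A_i$ and $\gamma>0$ with $d_i=\frac12(b_i+c_i)+\gamma e\notin\mathcal A_i$. Using the defining property of $e$, choose in turn $z_1,\dots,z_{I+1}\in D$, then $\alpha\in(0,1)$, then $z^*\in D$, so that for all $i$, all $n$ and both $t\in\{b_i,c_i\}$,
$$z_1\le t,\qquad z_{n+1}-z_n\le z_n-t,\tag{2}$$
$$d_i\le\tfrac{1-\alpha}2(b_i+c_i)+\alpha z_n,\tag{3}$$
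$$z^*\le z_n,\qquad \alpha(z^*-z_n)\le d_i-t.\tag{4}$$
The $z_n$ decrease in $n$. Let $\Theta=\prod_i\{b_i,c_i,d_i,z_1,\dots,z_{I+1},z^*\}$. Only the types $d_i$ reject.

Suppose that $f$ selects $a$ exactly when all accept, and that a direct mechanism satisfies (1). Put
$$\pi(m)=\prod_i\lambda_i^{m_i},\qquad w(\theta,m)=\sum_i\lambda_i^\theta\,(v_i^{m_i}-v_i^\theta).$$

**Claim 1.** *For every symmetric function $Q$ on $\Theta^{I+1}$,*
$$\sum_{\theta,m}Q(\theta,m)\pi(m)\Phi_\theta(m)=\sum_{\theta,m}Q(\theta,m)\pi(m)\,w(\theta,m)\cdot g(m).\tag{5}$$

*Proof.* The coefficient $Q(\theta,m)\pi(m)\lambda_i^\theta$ is unchanged when $\theta$ and $m_i$ are exchanged. On the left we may therefore replace $U_i^\theta(\theta,m_{-i})$ by $U_i^{m_i}(m)$. Finally, $U_i^{m_i}(m)-U_i^\theta(m)=(v_i^{m_i}-v_i^\theta)\cdot g(m)$. ∎

Call a profile $m$ *settled* if $\pi(m)=0$ or its outcome is $a$. Settled profiles contribute zero to the right side of (5).

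**Claim 2.** *Let $s\in S\subseteq\Theta$ and $f(s)=a$. If each $m\in S^I$ is settled or satisfies $w(s,m)\le0$, then every $m\in S^I$ is settled.*

*Proof.* We use induction on the number of entries of $m$ that differ from $s$. Let $Q$ be the indicator of the rearrangements $(\theta,m')$ of $(s,m)$.

If $\theta\ne s$, then $m'$ has fewer such entries and is settled. If $\theta=s$, the term on the right of (5) is nonpositive by hypothesis. All terms on the left are nonnegative, so $\pi(m)\Phi_s(m)=0$. By (1), $m$ is settled. ∎

At each of the $I+1$ states $(z_n,\dots,z_n)$, pick an agent of least weight. Some agent $k$ is picked twice, say for $n<n'$. Write $[z,t]$ for the state in which $k$ has type $t$ and everyone else has type $z$. Define
$$s=[z_n,z_n],\qquad Z=[z_{n'},z_{n'}],\qquad S=\{[z_{n'},b_k],\,[z_{n'},c_k],\,Z\},\qquad r=[z^*,d_k].$$
Then $f=a$ on $S\cup\{s\}$, and $f(r)\ne a$.

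**Claim 3.** *Every profile in $S^I$ is settled.*

*Proof.* Fix $u\in S$. One of the states $[z_n,b_k]$ and $[z_n,c_k]$, call it $s'$, satisfies $v_i^u\le v_i^{s'}$ and $v_i^s\le v_i^{s'}$ for all $i$. Claim 2, applied to $s'$ and the set $\{s',s,u\}$, shows that every profile in $\{s,u\}^I$ is settled.

Now take $m\in(S\cup\{s\})^I$. If all agents other than $k$ report $s$, then $m$ is settled by the previous paragraph. Otherwise some $j\ne k$ reports a state in $S$. Choose $t\in\{b_k,c_k\}$ with $v_k^{m_k}\le t$. By (2) and $\lambda_j^s\ge\lambda_k^s$,
$$w(s,m)\le\lambda_j^s(z_{n'}-z_n)+\lambda_k^s(t-z_n)\le0 .$$
Claim 2, applied to $s$ and $S\cup\{s\}$, completes the proof. ∎

**Claim 4.** *We have $\lambda_k^u>0$ for every $u\in S$.*

*Proof.* By (1), the profile $(u,\dots,u)$ has outcome $a$. Also by (1), an agent with positive weight at $u$ cannot gain at $u$ by deviating from this profile, and an agent with zero weight at $u$ cannot change its outcome.

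Since $z^*\le z_{n'}$, no agent $j\ne k$ gains from a deviation at state $r$ either. If $\lambda_k^u=0$, neither does $k$. Then $\Phi_r(u,\dots,u)\le0$, which contradicts (1) because $f(r)\ne a$. ∎

To finish, let $p$ give probability $\alpha$ to $Z$ and $(1-\alpha)/2$ to each other state of $S$. Put $q(u)=p(u)/\lambda_k^u$ and $\bar v=\sum_up(u)v_k^u$. By (3), $\bar v\ge d_k$.

On lists with one entry $r$ and $I$ entries in $S$, let $Q$ be the product of $q$ over the entries in $S$. Let $Q=0$ elsewhere.

Since $k$ has least weight at $Z$, Claim 4 shows that all weights at $Z$ are positive. The term $(r;Z,\dots,Z)$ therefore makes the left side of (5) strictly positive.

On the right side, the terms with $\theta=r$ vanish by Claim 3. Group the remaining terms by the profile $m$, and let $j$ be the agent who reports $r$. Each group is a nonnegative multiple of $W\cdot g(m)$, where $W=\sum_{\theta\in S}q(\theta)w(\theta,m)$.

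- If $j=k$, then $W=d_k-\bar v\le0$.
- If $j\ne k$, then $\Lambda_j:=\sum_{\theta\in S}q(\theta)\lambda_j^\theta\ge q(Z)\lambda_k^Z=\alpha$. By (2) and (4),
$$W=\Lambda_j(z^*-z_{n'})+v_k^{m_k}-\bar v\le\alpha(z^*-z_{n'})+v_k^{m_k}-d_k\le0 .$$

So the right side of (5) is nonpositive, a contradiction. ∎

**Remark 1.** Each successive choice of a type above can be made within an open subset of $D$. The types can thus be taken nonzero and pairwise non-proportional, as Banerjee, Chen and Sun assume. Their Theorem 1 then implements the consent rule in correlated equilibrium. The two implementation notions therefore differ for every $I\ge2$.

**Remark 2.** The counterexample can be deterministic. Add a fourth alternative $o$ to the example following Theorem 1, and select $o$ whenever someone rejects. In coordinates $(a',a'',o)$, take $b_i=(-1,5,0)$, $c_i=(5,-1,0)$ and $d_i=(1,1,-1)$. Let the $z$'s be large multiples of $(-1,-1,-1)$. For no accepting type $t$ in the domain does $o$ maximize $t-d_i$, so this two-valued rule is Maskin monotonic.

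### 2.6 The Mechanism

The proof of Theorem 1 used non-convexity only for an agent of least weight. This suggests that the designer succeeds if she has one agent to whom she can safely give that role. A *$k$-section* of a set $C\subseteq\Theta$ is a maximal subset of $C$ on which the types of all agents other than $k$ are constant.

**Definition 3.** An SCF $f$ is *sectionally monotonic* if there are an agent $k$ and a partition of $\Theta$ into *cells* such that:

(i) $f$ is constant on each cell;

(ii) for every cell $C$, every $k$-section $S$ of $C$ and every $r\notin C$, some agent can challenge $S$ at $r$.

This is a convexity requirement. By the minimax theorem, an agent can challenge $S$ exactly when he can challenge every convex combination of his types in $S$.

**Theorem 2.** *If $I\ge6$, every sectionally monotonic SCF is CCE-implementable by a direct mechanism.*

We label the agents so that $k=I$, and write $\ell_C$ for the lottery selected on cell $C$.

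#### 2.6.1 Dictator Lotteries and Challenges

For $v\in\mathbb R^A$, let $y(v)$ be the lottery with probabilities proportional to $e^{v(\cdot)}$. Let $\bar y=y(0)$ be the uniform lottery. For a lottery $\ell$ and a finite set $W$ of valuations, let
$$\chi(v;\ell,W)=\arg\max_{x\in\Delta(A)}\Big\{\min_{w\in W}(v-w)\cdot(x-\ell)-\|x-\ell\|^2\Big\}.$$
We omit braces when $W$ is a singleton.

**Lemma 2.** *Fix $\ell$ and $W$.*

*(a) For distinct types, $(v-v')\cdot(y(v)-y(v'))>0$.*

*(b) If $\chi(v)\ne\chi(v')$, then $(v-v')\cdot(\chi(v)-\chi(v'))>0$.*

*(c) $\chi(v)\ne\ell$ if and only if some lottery $x$ has $(v-w)\cdot(x-\ell)>0$ for all $w\in W$.*

The proof is in the Appendix.

#### 2.6.2 Message Space and Outcome Function

Every agent reports a state. A list of states is *mixed* if it meets more than one cell. Agent $j$ is *silent* on a mixed list of four or five states, with *reference type* $v^0$, in either of two cases:

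- every entry gives him type $v^0$; or
- all entries but one lie in a cell $C$ and give him type $v^0$, and for the remaining entry $r$ the lottery $\ell_C$ maximizes $v_j^r-v^0$.

An agent who is silent on a five-entry list is silent on each of its mixed four-entry sublists, with the same reference type.

The designer draws $i$ uniformly from $\{1,\dots,I-3\}$ and consults the *committee* $K=(i,I-2,I-1,I)$. Its members occupy *seats* $1,2,3,4$. Thus
$$g(m)=\frac1{I-3}\sum_Kg^K(m_K).$$
To define $g^K$, we index types and reports by seats. For a small $\varepsilon>0$, put $\varepsilon_h=\varepsilon^{2h-1}$, $\delta_h=\varepsilon^{2h}$ and $\eta_h=\varepsilon^{12-h}$, so that
$$\varepsilon_1\gg\delta_1\gg\varepsilon_2\gg\delta_2\gg\varepsilon_3\gg\delta_3\gg\varepsilon_4\gg\eta_4\gg\eta_3\gg\eta_2\gg\eta_1 .$$
Write $\ell\oplus_\delta x=(1-\delta)\ell+\delta x$. For a triple $N$ of states, let $\ell(N)=\ell_C$ if at least two entries lie in a cell $C$. Otherwise let $\ell(N)=\bar y$.

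*Menus for seats $h\le3$.* Entries are *twins* for seat $h$ if they lie in the same cell and give seat $h$ the same type. If seat $h$ reports $u$ and the other seats report $N$, define
$$G_h(u;N)=\begin{cases}\ell(N)\oplus_{\delta_h}\chi(v_h^u;\ell(N),v^0)&N\text{ is three twins of type }v^0,\ u\text{ is outside their cell};\\ \ell(N)&\text{all other cases with }N\text{ unmixed};\\ \ell(N)\oplus_{\varepsilon_h}\chi(v_h^u;\ell(N),v^0)&N\text{ is mixed and has twins of type }v^0;\\ \ell(N)\oplus_{\varepsilon_h}y(v_h^u-\bar v^N)&N\text{ is mixed and has no twins}.\end{cases}$$
Here $\bar v^N$ is the average type of seat $h$ over $N$. Inspection of the four cases gives
$$G_h(u;N)=\ell(N)\quad\text{if }(u,N)\text{ is unmixed or seat }h\text{ is silent on it.}\tag{6}$$
In the last case, silence forces all types to be equal. Then $N$ meets three cells, and $\ell(N)=\bar y=y(0)$.

*Menu for seat 4.* Suppose at least two entries of $N$ lie in a cell $C$. Let $W$ be the set of agent $I$'s types in the section of $C$ containing the first such entry, and put
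$$G_4(u;N)=\ell_C\oplus_{\varepsilon_4}\chi(v_4^u;\ell_C,W).$$
If $N$ meets three cells, put $G_4(u;N)=\bar y\oplus_{\varepsilon_4}y(v_4^u)$.

*The committee's lottery.* For a mixed committee profile $m$, the *active seat* $\rho$ is the first of seats $1,2,3$ that is not silent on $m$. If all three are silent, $\rho=4$. Note that $\rho$ does not depend on the order of the entries.

A seat $j<\rho$ *freezes* $m$ if $v_j^{m_j}$ differs from its reference type. In that event the other three reports lie in one cell, and $m_j$ lies outside it. Define
$$g^K(m)=\begin{cases}\ell_C&m\text{ lies in }C\text{, or }m\text{ is frozen and has three entries in }C;\\ G_\rho(m_\rho;m_{-\rho})\oplus_{\eta_\rho}\bar y&\text{otherwise.}\end{cases}$$

#### 2.6.3 Transfer Rule

The occupant of seat $h$ receives the weight $\lambda=\Lambda^{4-h}$ at every state, for a large $\Lambda$. For functions $V_j:\Theta^I\to\mathbb R$, let
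$$\partial V(\theta,m)=\sum_j\big[V_j(\theta,m_{-j})-V_j(m)\big].$$
Paying each agent $j$ the amount $V_j/\lambda_j$ adds $\partial V$ to $\Phi$.

**Lemma 3.** *Suppose that $R:\Theta^{I+1}\to\mathbb R$ vanishes on unmixed lists and depends on at most $I-1$ of its arguments. Then there is $V$, vanishing on unmixed profiles, such that $R+\partial V$ is the average of $R$ over all permutations of its arguments.*

*Proof.* Number the positions $0,\dots,I$, with $\theta$ in position $0$. Suppose $R$ does not use position $j\ge1$. Set $V_j(m)=-R(m_j,m)$ and set the other components to zero. Then $V$ vanishes on unmixed profiles, and $(R+\partial V)(\theta,m)=R(m_j,m)$.

So an argument can be moved from position $0$ to any unused position. Changing the sign of $V$ reverses the move.

At least two positions are unused. We can therefore empty position $0$ and still have an unused position among $1,\dots,I$. Any argument can be moved there by way of position $0$. These moves generate every placement of the arguments in positions $1,\dots,I$, and a last move fills position $0$ if required.

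Each permutation of $R$ thus has the form $R+\partial V$. Averaging proves the lemma. ∎

Without transfers, $\Phi$ is a sum of terms, one for each committee. Each term depends only on $\theta$ and four reports, and vanishes on unmixed lists. Since $5\le I-1$, Lemma 3 applies to each term. Let $V$ be the sum of the resulting functions.

Agent $j$ receives $V_j(m)/\lambda_j$. If the other agents' reports lie in one cell, he also receives the transfer that $f$ prescribes on that cell. This second payment does not depend on his report and does not affect $\Phi$. Whenever all reports lie in one cell, the outcome is the value of $f$ on that cell.

### 2.7 Proof of Implementation

For a five-entry list $T$, let $(\theta,m_1,\dots,m_4)$ be a uniformly random ordering of $T$. Define
$$J_h^K(T)=\mathbb E\big[(v_h^{m_h}-v_h^\theta)\cdot g^K(m)\big],\qquad J(T)=\frac1{I-3}\sum_K\sum_{h=1}^4\Lambda^{4-h}J_h^K(T).$$
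Exchanging $\theta$ and $m_h$ shows that $J_h^K(T)$ is seat $h$'s expected allocation gain from switching his report to $\theta$. The transfer rule therefore gives
$$\Phi_\theta(m)=\text{the average of }J(T)\text{ over the five-entry sublists }T\text{ of }(\theta,m_1,\dots,m_I).\tag{7}$$

Clearly $J(T)=0$ if $T$ is unmixed. We show that $J(T)>0$ for mixed $T$, in three steps.

1. The seats before the first non-silent seat contribute zero.
2. The first non-silent seat contributes a positive amount.
3. If all agents other than $I$ are silent, seat 4 contributes a positive amount.

Fix a mixed $T$ and a committee, and drop the superscript $K$. "Constant" will mean independent of $\varepsilon$.

**Claim 5.** *If $h\le3$ and seats $1,\dots,h$ are silent on $T$, then $J_h(T)=0$.*

*Proof.* This is immediate if seat $h$'s type is constant on $T$. Otherwise four entries lie in a cell $C$ with a common type, and the fifth entry $r$ has another type. Only the events $\theta=r$ and $m_h=r$ contribute. In the first $m$ is unmixed, and in the second it is frozen. Both give $g(m)=\ell_C$, so their contributions cancel. ∎

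**Claim 6.** *Let $h\le3$. If the seats before $h$ are silent on $T$ and seat $h$ is not, then $J_h(T)>0$ for small $\varepsilon$.*

*Proof.* Types and twins refer to seat $h$, and we write $v^u=v_h^u$. Call a mixed four-entry sublist *quiet* if seat $h$ is silent on it. Quiet sublists have $\rho>h$. The other mixed sublists have $\rho=h$.

*Step 1: the main term.* Let $\tilde g(m)=g(m)$ if a seat before $h$ freezes $m$. Otherwise let $\tilde g(m)=G_h(m_h;m_{-h})$. Define $\tilde J$ like $J_h(T)$, with $\tilde g$ in place of $g$. Then
$$\tilde J=\tfrac12\,\mathbb E\big[(v^{m_h}-v^\theta)\cdot(\tilde g(m)-\tilde g(\theta,m_{-h}))\big].$$

If a seat $j<h$ freezes either profile in this expression, then $T$ has four entries in one cell and $m_j$ is the fifth. That seat then freezes both profiles, and the term is zero. Every triple $m_{-h}$ can be ordered to avoid this: if it contains such a fifth entry, put that entry in seat 4.

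Hence $\tilde J$ is a combination, with strictly positive constant coefficients, of the numbers
$$\Delta(p,q)=(v^p-v^q)\cdot\big(G_h(p;N)-G_h(q;N)\big),$$
where $\{p,q\}$ ranges over the pairs of entries of $T$ and $N$ is the complementary triple.

If $N$ is mixed, Lemma 2 shows that $\Delta(p,q)$ is $\varepsilon_h$ times a nonnegative constant. That constant is positive unless $G_h(p;N)=G_h(q;N)$. If $N$ is unmixed, $\Delta(p,q)$ is $\delta_h$ times a constant.

*Step 2: the remainder.* Write $J_h(T)-\tilde J=\frac15\sum_{\theta\in T}E_\theta$, where
$$E_\theta=\mathbb E\big[(v^{m_h}-v^\theta)\cdot(g(m)-\tilde g(m))\big]$$
and $m$ is a random ordering of the sublist $T-\theta$. If $T-\theta$ is unmixed, then $E_\theta=0$. If it is mixed but not quiet, then $E_\theta=O(\eta_h)$.

Suppose $T-\theta$ is quiet, with reference type $v^0$ and active seat $\rho$. By (6), $\tilde g(m)=\ell(m_{-h})$. If $v^{m_h}\ne v^0$, seat $h$ freezes $m$ and $g(m)=\tilde g(m)$. So we may replace $v^{m_h}$ by $v^0$. Moreover, $\ell(m_{-h})$ and $\ell(m_{-\rho})$ have the same distribution. Thus
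$$E_\theta=\mathbb E\big[(v^0-v^\theta)\cdot(g(m)-\ell(m_{-\rho}))\big].\tag{8}$$
This is $O(\varepsilon_\rho)$. Altogether, $J_h(T)=\tilde J+O(\varepsilon_{h+1})$.

*Step 3: reduction to $\tilde J=0$.* A positive term with $N$ mixed has order $\varepsilon_h$ and proves the claim. We may therefore assume that
$$G_h(p;N)=G_h(q;N)\quad\text{whenever the complementary triple }N\text{ is mixed.}\tag{9}$$

An unmixed $N$ contributes zero unless it consists of three twins $s_1,s_2,s_3$, say of type $v^0$ in cell $C$. As $T$ is mixed, we may take $p\notin C$. Write $\chi=\chi(\,\cdot\,;\ell_C,v^0)$. Applying (9) to the triple $(p,s_1,s_2)$ gives $\chi(v^q)=\ell_C$. Whether or not $q\in C$, it follows that
$$\Delta(p,q)=\delta_h\,(v^p-v^q)\cdot(\chi(v^p)-\chi(v^q))\ge0 .$$
A positive term of this kind also proves the claim. We may therefore assume that all terms vanish. Then $\tilde J=0$. In addition, in the situation just described $\chi(v^p)=\ell_C$, so $(s_1,s_2,s_3,p)$ is quiet.

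*Step 4: some sublist is quiet.* By Step 3 we may assume that $T$ has no three twins. By (9) and Lemma 2(a), the two entries complementary to a mixed triple without twins have the same type.

Suppose $T$ has twins $s,s'$. Choose an entry $r$ outside their cell, and let $p,q$ be the remaining entries.

- If neither is a twin of $r$, the triples $(s,r,p)$ and $(s,r,q)$ show that $v^q=v^p=v^s$. The list $(s,s',p,q)$ is mixed, since $p$ is not a twin of $s$. So it is quiet.
- If, say, $q$ is a twin of $r$, the triple $(s,r,p)$ shows that $v^q=v^s$. So $(s,s',q,r)$ is quiet.

Suppose instead that $T$ has no twins. Choose $p,q$ in different cells. The triples containing $p,q$ show that the other three entries have a common type. Those three must then lie in different cells. The triple formed by $p$ and two of them shows that $q$ has this type too. So $T-p$ is quiet.

*Step 5: some quiet $T-\theta$ has $v^\theta\ne v^0$.* Take a quiet $T-\theta$ and suppose $v^\theta=v^0$. Since seat $h$ is not silent on $T$, the types in $T-\theta$ are not all equal. So $T-\theta$ has three twins in a cell $C$ and an entry $r\notin C$ with $v^r\ne v^0$.

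For the same reason, $\theta\notin C$. Then $T-r$ is quiet with reference type $v^0$, and $r$ is the required entry.

*Step 6: the remainder is positive.* Let $T-\theta$ be any quiet sublist, and let $N$ be a mixed triple in it. The fourth entry has type $v^0$, as do any twins in $N$. By (9) and Lemma 2, $\ell(N)$ maximizes $v^\theta-v^0$.

If $T-\theta$ also contains an unmixed triple, then all its triples have the same $\ell(N)$. So the conclusion holds for that triple as well. The integrand in (8) is therefore nonnegative for every ordering.

Some ordering is not frozen. For it, the integrand is at least
$$\eta_\rho\,(v^\theta-v^0)\cdot(\ell(m_{-\rho})-\bar y).$$
For the entry found in Step 5 this is a positive constant times $\eta_\rho$, because $\bar y$ has full support. Since $\rho>h$, it dominates the terms of order $\eta_h$ from Step 2. ∎

**Claim 7.** *If all agents other than $I$ are silent on $T$, then $J_4(T)>0$ for small $\varepsilon$.*

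*Proof.* By silence, entries of $T$ that share a cell also share a section. If $m$ is unmixed or frozen, then $m_4$ lies in the majority cell $C$, and Lemma 2(c) gives $G_4(m_4;m_{-4})=\ell_C$. Hence $g(m)=G_4(m_4;m_{-4})+O(\eta_4)$ for every profile drawn from $T$, and
$$J_4(T)=\tfrac12\,\mathbb E\big[(v_4^{m_4}-v_4^\theta)\cdot(G_4(m_4;m_{-4})-G_4(\theta;m_{-4}))\big]+O(\eta_4).$$
By Lemma 2, each term is $\varepsilon_4$ times a nonnegative constant. It suffices to find one positive term.

Suppose a cell $C$ contains at least three entries, and let $S$ be their section. Choose entries $s\in C$ and $r\notin C$. No silent agent can challenge $S$ at $r$, so by sectional monotonicity agent $I$ can. By Lemma 2(b) and (c), the pair $\{s,r\}$ gives a positive term.

Otherwise each cell contains at most two entries. Then $T$ splits into a triple meeting three cells and a pair meeting two cells. All agents other than $I$ have constant types on $T$, so the two states of the pair differ in agent $I$'s type. Lemma 2(a) gives a positive term. ∎

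**Claim 8.** *For small $\varepsilon$ and large $\Lambda$, the mechanism satisfies (1).*

*Proof.* There are finitely many lists and committees, so one $\varepsilon$ serves in all cases. Given a mixed $T$, let $h\le3$ be the first seat whose occupant is not silent in some committee. Let $h=4$ if there is no such seat.

By Claims 5–7, earlier seats contribute zero in every committee. Seat $h$ contributes a nonnegative amount in every committee and a positive amount in at least one. Thus $J(T)>0$ for large $\Lambda$.

Every mixed list has a mixed five-entry sublist. By (7), $\Phi_\theta(m)>0$ unless all reports lie in the cell of $\theta$. In that case $\Phi_\theta(m)=0$ and the outcome is $f(\theta)$. ∎

Lemma 1 now gives Theorem 2.

### 2.8 Two Characterizations

**Theorem 3.** *Let $I\ge6$, and let $D$ be a linear space of valuations.*

*(a) A consent rule is CCE-implementable on every finite domain in $D^I$ if and only if at least one acceptance set is convex.*

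*(b) On any finite domain in which one agent's types lie on a line, an SCF is CCE-implementable if and only if it is Maskin monotonic.*

*(c) Maskin monotonicity characterizes CCE implementation on all finite domains in $D^I$ if and only if $\dim D\le1$.*

*The "only if" statements hold for all $I\ge2$.*

*Proof.* (a) Necessity is Theorem 1. Suppose $\mathcal A_k$ is convex. Take the set $C$ of states where all accept as one cell, and make every other state a cell of its own. Singleton cells have full-support lotteries, so they can be challenged at every other state.

Let $S$ be a $k$-section of $C$, and let $j$ reject at $r$. The convex hull $H$ of $j$'s types in $S$ lies in $\mathcal A_j$, because either $j=k$ or $H$ is a point. So $v_j^r\not\le w$ for every $w\in H$. By the minimax theorem, $j$ can challenge $S$ at $r$. Theorem 2 applies.

(b) Let $f$ be Maskin monotonic, and let agent $k$'s types lie on a line with direction $\xi$. Join two states if nobody can challenge one of them at the other. Take the connected components as cells. Then $f$ is constant on cells.

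Let $S$ be a $k$-section of a cell $C$, and let $r\notin C$. Each $s\in S$ can be challenged at $r$. If an agent $j\ne k$ can challenge one of these states, he can challenge $S$. Otherwise $k$ can challenge each of them. Write $v_k^r-v_k^s=\beta_s\xi$, where $\beta_s\neq0$.

If the $\beta_s$ took both signs, $\ell_C$ would maximize neither $\xi$ nor $-\xi$. Joined states of $C$ would then have the same type for $k$. That type would be constant on $C$, a contradiction. So the $\beta_s$ share a sign, and one lottery challenges all of $S$. Theorem 2 applies.

(c) If $\dim D\le1$, use (b). Otherwise fix a status quo and choose a nonzero $b\in D$ whose coordinates sum to zero. The acceptance set $\{v\in D:v\le b\text{ or }v\le-b\}$ contains $b$ and $-b$ but not $0$. Theorem 1 applies. ∎

Part (b) places no restriction on the other agents' types. It covers any environment with at least six agents in which one of them has known preferences.

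**Remark 3.** We do not know whether Theorem 2 holds with fewer than six agents, or whether Theorem 1 extends to infinite mechanisms. For an arbitrary SCF on a given finite domain, the exact test is Lemma 1. We do not claim that sectional monotonicity is necessary in that generality.

### 2.9 Related Literature

The closest papers are Chen, Kunimoto, Sun and Xiong (2022) and Banerjee, Chen and Sun (2025), whose environment we adopt with finitely many alternatives. The map $\chi$ is a version of their best challenge scheme, and the lotteries $y$ play the role of the dictator lotteries of Abreu and Matsushima (1992).

If Definition 3 is strengthened to require a challenge of the whole cell, it becomes Maskin monotonicity\*. That condition originates with Bergemann, Morris and Tercieux (2011) and characterizes rationalizable implementation by finite mechanisms (Chen, Kunimoto, Sun and Xiong, 2021). Theorem 2 covers all such functions. This does not follow from the rationalizability results, because a CCE can use strictly dominated strategies (Viossat and Zapechelnyuk, 2013).

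Coarse correlated equilibrium is due to Moulin and Vial (1978). The duality behind Lemma 1 is well known for a fixed game. See Hart and Schmeidler (1989) and Myerson (1997) for correlated equilibrium, and Nadav and Roughgarden (2010) and Anagnostides, Farina, Sandholm and Zhang (2025) for the coarse notion. Sandomirskiy and Wincelberg (2026) characterize when a given game has a unique CCE. Our problem is to design one mechanism that has such a dual certificate at every state.

Cabrales (1999) and Cabrales and Serrano (2011) study implementation under better-response dynamics. Healy and Mathevet (2012) design contractive mechanisms for economic environments. Camara, Hartline and Johnsen (2020) and Zhang, Lin, Chen and Sandholm (2025) consider principals who adjust policies or payments over time against no-regret agents. Our designer fixes the mechanism once.

## 3 Regret Minimization and Bilateral Trade

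### 3.1 Regret Minimization

Let the mechanism be played for $n$ periods at a fixed state $\theta$. Agent $i$'s average external regret is
$$R_i^n=\max_{m_i'}\frac1n\sum_{t=1}^n\big[U_i^\theta(m_i',m_{-i}^t)-U_i^\theta(m^t)\big].$$
Suppose (1) holds, and let $\phi>0$ be a lower bound for $\Phi_\theta$ on profiles with a wrong outcome. Summing over periods gives
$$\frac1n\,\#\{t\le n:\text{the outcome at }m^t\text{ is not }f(\theta)\}\le\frac1\phi\sum_i\lambda_i^\theta R_i^n .$$

This bound holds along every path of play. The agents may use different learning rules and need know nothing about each other's preferences. Under unconditional regret matching (Hart and Mas-Colell, 2000), the expected frequency of wrong outcomes is $O(n^{-1/2})$.

Conversely, suppose a mechanism has a CCE $\sigma$ that puts positive probability on a wrong outcome. Along any path whose empirical frequencies converge to $\sigma$, all limiting regrets are nonpositive, yet the wrong outcome occurs with positive frequency. Theorem 1 thus rules out any guarantee based on external regret alone. It does not say that a particular learning rule must fail.

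### 3.2 Two Agents and Virtual Implementation

The impossibility depends on selecting the status quo with certainty.

**Theorem 4.** *Let $I\ge2$. If every lottery selected by $f$ has full support, there is a direct mechanism in which, at each state $\theta$, truth-telling is the unique CCE and yields $f(\theta)$.*

The proof is in the Appendix. It follows that any SCF becomes CCE-implementable when it is mixed with an arbitrarily small amount of the uniform lottery.

Consider the bilateral trade example of Banerjee, Chen and Sun. Trade always occurs, at price 6 if value and cost are both low and at price 10 otherwise. They simulate the state with low value and high cost.

On the full four-state domain this rule is not Maskin monotonic. Nobody can challenge the report (low, low) when the buyer's value is in fact high and the cost is low. Theorem 4 shows that cancelling delivery with any positive probability below one removes the difficulty. All no-regret learners then reach the intended prices at all four states.

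## References

Abreu, D. and Matsushima, H. (1992). Virtual implementation in iteratively undominated strategies: complete information. *Econometrica* 60.

Anagnostides, I., Farina, G., Sandholm, T. and Zhang, B. H. (2025). A polynomial-time algorithm for variational inequalities under the Minty condition. arXiv:2504.03432.

Banerjee, S., Chen, Y.-C. and Sun, Y. (2025). Correlated equilibrium implementation: navigating toward social optima with learning dynamics. arXiv:2506.03528.

Bergemann, D., Morris, S. and Tercieux, O. (2011). Rationalizable implementation. *Journal of Economic Theory* 146.

Cabrales, A. (1999). Adaptive dynamics and the implementation problem with complete information. *Journal of Economic Theory* 86.

Cabrales, A. and Serrano, R. (2011). Implementation in adaptive better-response dynamics. *Games and Economic Behavior* 73.

Camara, M., Hartline, J. and Johnsen, A. (2020). Mechanisms for a no-regret agent: beyond the common prior. arXiv:2009.05518.

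Chen, Y.-C., Kunimoto, T., Sun, Y. and Xiong, S. (2021). Rationalizable implementation in finite mechanisms. *Games and Economic Behavior* 129.

Chen, Y.-C., Kunimoto, T., Sun, Y. and Xiong, S. (2022). Maskin meets Abreu and Matsushima. *Theoretical Economics* 17.

Hart, S. and Mas-Colell, A. (2000). A simple adaptive procedure leading to correlated equilibrium. *Econometrica* 68.

Hart, S. and Schmeidler, D. (1989). Existence of correlated equilibria. *Mathematics of Operations Research* 14.

Healy, P. J. and Mathevet, L. (2012). Designing stable mechanisms for economic environments. *Theoretical Economics* 7.

Maskin, E. (1999). Nash equilibrium and welfare optimality. *Review of Economic Studies* 66.

Moulin, H. and Vial, J.-P. (1978). Strategically zero-sum games. *International Journal of Game Theory* 7.

Myerson, R. (1997). Dual reduction and elementary games. *Games and Economic Behavior* 21.

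Nadav, U. and Roughgarden, T. (2010). The limits of smoothness: a primal-dual framework for price of anarchy bounds. *Proceedings of WINE*.

Sandomirskiy, F. and Wincelberg, B. (2026). Delegation in strategic environments and equilibrium uniqueness. arXiv:2602.21470.

Viossat, Y. and Zapechelnyuk, A. (2013). No-regret dynamics and fictitious play. *Journal of Economic Theory* 148.

Zhang, B. H., Lin, T., Chen, Y. and Sandholm, T. (2025). Learning a game by paying the agents. arXiv:2503.01976.

## 4 Appendix

**Proof of Lemma 2.** (a) The map $y$ is the gradient of $v\mapsto\log\sum_{a\in A}e^{v(a)}$. This function is strictly convex in every non-constant direction.

(b) The objective defining $\chi$ has the form $v\cdot(x-\ell)-P(x)$, where $P$ is strictly convex and does not depend on $v$. Its maximizer is therefore unique. If $\chi(v)\ne\chi(v')$, add the two strict optimality inequalities.

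(c) The objective is zero at $\ell$. If no such $x$ exists, it is negative everywhere else. If such an $x$ exists, it is positive at $\ell\oplus_\delta x$ for small $\delta>0$. ∎

**Proof of Theorem 4.** We prove the following statement by downward induction on $k=I+1,\dots,1$.

> There are a map $g$ from $\Theta^I$ to full-support lotteries that agrees with $f$'s lottery at unanimous profiles, weights $\lambda_i>0$ for $i\ge k$, and functions $V_j$, such that
> $$\partial V(\theta,m)+\sum_{i\ge k}\lambda_i(v_i^{m_i}-v_i^\theta)\cdot g(m)>0\tag{10}$$
> on every non-constant list $(\theta,m)$ on which agents $1,\dots,k-1$ have constant types.

For $k=I+1$ there is no such list. Assume the statement for $k+1$, write $v^u=v_k^u$, and fix an agent $j_0\ne k$. Let
$$\psi(v)=\frac1\beta\log\Big(\frac1{|A|}\sum_{a\in A}e^{\beta v(a)}\Big).$$
Then $\psi(0)=0$, $\nabla\psi(v)=y(\beta v)$, and $\psi(v)\to\max_av(a)$ as $\beta\to\infty$.

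Keep $g(m)$ unchanged when all reports in $m$ give agent $k$ the same type. At every other profile, redefine $g(m)=\nabla\psi(v^{m_k}-v^{m_{j_0}})$. Consider
$$\Psi(\theta,m)=\psi(v^\theta-v^{m_{j_0}})-\psi(v^{m_k}-v^{m_{j_0}})-(v^\theta-v^{m_k})\cdot g(m).$$
It is zero if $v^\theta=v^{m_k}$. Otherwise it is positive. At redefined profiles this follows from strict convexity. At unchanged profiles it holds for large $\beta$, because $g(m)$ has full support.

Set $V_k'(m)=\psi(v^{m_k}-v^{m_{j_0}})$. For $j\ne k$, set $V_j'(m)=\kappa\,\mathbf 1\{v^{m_j}=v^{m_k}\}$. Then
$$\partial V'+(v^{m_k}-v^\theta)\cdot g(m)=\Psi+\kappa\sum_{j\ne k}\big(\mathbf 1\{v^\theta=v^{m_k}\}-\mathbf 1\{v^{m_j}=v^{m_k}\}\big).\tag{11}$$
For small $\kappa>0$, this is positive unless agent $k$'s type is constant on $(\theta,m)$. When it is constant, (11) is zero and $g(m)$ is unchanged. Adding a large multiple $\lambda_k$ of (11) to the expression (10) for $k+1$ completes the induction.

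For $k=1$, let $\tau_j(m)=V_j(m)/\lambda_j-v_j^{m_j}\cdot g(m)$. Add a function of $m_{-j}$ that makes the transfers at unanimous profiles equal to those of $f$. Then $\Phi_\theta(m)$ equals the left side of (10). It is zero at $(\theta,\dots,\theta)$ and positive at every other profile. A CCE exists and gives $\Phi_\theta$ a nonpositive expectation, so truth-telling is the unique CCE. ∎
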